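\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The gradient of Green's function on degenerating surfaces via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Laurain and Rivi\`ere that the gradient of the Green function of a closed Riemann surface is bounded in weak $L^2$, in suitable charts, uniformly in the conformal class. The analysis reduces to Harnack's inequality on a disc and the maximum principle. It yields a pointwise estimate, and a constant which does not depend on the genus.
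\end{abstract}
\noindent{\bf Math. Class. 30F15, 30F10, 32G15, 35J08}

\section*{Introduction}

Let $\Sigma$ be a closed connected oriented surface of genus $g$. Every conformal class on $\Sigma$ contains a metric $h$ of constant curvature $1$, $0$ or $-1$, and we write $G_h$ for a Green function of $\Delta_h$. For fixed $h$ one has $|d_xG_h(x,y)|\leq C_h/d_h(x,y)$, see \cite{Aubin}, so the gradient lies in weak $L^2$. Because of the pole, it does not lie in $L^2$. When the conformal class degenerates, $C_h$ is no longer under control, and Ji \cite{Ji} showed that $G_h$ itself diverges when a separating geodesic is pinched.

Laurain and Rivi\`ere \cite[Theorem 0.1]{LR} proved that the weak $L^2$ bound nevertheless survives in a suitable atlas, with the bound and the number of charts depending only on $g$. The purpose of this paper is to give an elementary proof of their theorem, in the following more precise form.

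\begin{thm}\label{t1}
Let $h$ be a metric of constant curvature $1$, $0$ or $-1$ on $\Sigma$, and let $G_h$ be any Green function of $h$. There is an atlas of $N=\max(2,403(g-1))$ conformal charts $(U_i,\psi_i)$, whose images $V_i=\psi_i(U_i)$ are round discs or annuli, such that for all $i$ and all $y\in\Sigma$,
\begin{equation}\label{main}
\sup_{t>0}\ t^2\,\big|\{z\in V_i \;:\; |\nabla_z\, G_h(\psi_i^{-1}(z),y)|\geq t\}\big|\leq 460 .
\end{equation}
Here the gradient and the area are the euclidean ones.
\end{thm}

The atlas is of the same kind as in \cite{LR}: annuli on a torus, and on a hyperbolic surface one annulus for each collar together with discs of a fixed radius. The numerical constants have not been optimized.

The proof in \cite{LR} uses Fourier expansions for tori. For hyperbolic surfaces it uses the coarea formula, followed by separate estimates on the thick and thin parts. A second proof is due to Li and Sun \cite{LS}, who build on \cite{LST}. For a function $u$ whose Laplacian is a measure, they bound $\nabla u$ in $L^p$, $p<2$, in the interior of any conformally embedded disc or annulus, and they observe that the theorem then follows from the collar theorem. They regard $e^{2u}h$ as a metric of bounded integral curvature, and combine the area bound of Chen and Li \cite{CL} with the Brezis--Merle inequality and a blow-up argument. In both proofs the constant depends on the genus.

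Our proof rests on one observation: \emph{a derivative of $G_h(x,y)$ with respect to $x$ is a harmonic function of $y$ on all of $\Sigma\setminus\{x\}$}. By the maximum principle it is controlled by its values on one circle around $x$, whatever the rest of the surface looks like. Comparing two such circles gives a pointwise bound, valid for every metric and in every conformal chart (proposition \ref{p1}). The curvature and the genus enter only in the choice of the charts.

The ingredients are classical. Differentiating a Green function is a standard way to produce a dipole potential. The comparison of two circles is the contraction estimate behind Schwarz's alternating method for constructing harmonic functions with prescribed singularities, see \cite{Sario} and \cite[Chapter III]{AS}. Working on arbitrary embedded discs, and passing to annuli by scaling, already appears in \cite{LS}. Our contribution is to notice that Schwarz's estimate, applied in the variable $y$, replaces the analysis of \cite{LR} and \cite{LS}. No result of these two papers is used.

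Section 1 recalls textbook facts and section 2 contains the proof. In the last section we recover the control of the conformal factor on which the applications in \cite{LR} are based.

\section{Preliminaries}

\subsection{The Lorentz space $L^{2,\infty}$}

For a bounded open set $V\subset\C$ we use the norm
$$\|f\|_{L^{2,\infty}(V)}=\sup_{E\subset V,\ |E|>0}|E|^{-1/2}\int_E|f| .$$
By Fubini's theorem, the norm of an integral of functions is at most the integral of their norms. Moreover, for $t>0$ and $a\in\C$,
\begin{equation}\label{lor}
t^2\,|\{|f|\geq t\}|\leq\|f\|_{L^{2,\infty}(V)}^2
\qquad\text{and}\qquad
\Big\|\frac1{|z-a|}\Big\|_{L^{2,\infty}(V)}\leq2\sqrt\pi .
\end{equation}
For the first inequality take $E=\{|f|\geq t\}$. The second holds because, among sets of given area, the integral of $1/|z-a|$ is largest on the disc centered at $a$.

\subsection{Green's function}

Let $h$ be any smooth metric on $\Sigma$, and let $\mu$ be the probability measure $dv_h/\vol(\Sigma,h)$. By \cite[Theorem 4.13]{Aubin} there is a symmetric integrable function $G$ on $\Sigma\times\Sigma$, smooth off the diagonal, such that for every $x$,
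\begin{equation}\label{green}
-\Delta_hG(x,\cdot)=\delta_x-\frac1{\vol(\Sigma,h)},\qquad \int_\Sigma G(x,q)\,d\mu(q)=0 .
\end{equation}
Up to the sign convention, any Green function with pole $y$ differs from $G(\cdot,y)$ by a constant. So it is enough to consider $G$.

In a conformal chart with image $\Omega$, in which $\mu$ has density $\kappa$, we have
\begin{equation}\label{reg}
G(z,\zeta)=-\frac1{2\pi}\ln|z-\zeta|+H(z,\zeta),\qquad H\in C^\infty(\Omega\times\Omega),\qquad \Delta_\zeta H=\kappa(\zeta).
\end{equation}
Indeed, (\ref{green}) and the symmetry give $\Delta_\zeta H=\kappa(\zeta)$ and $\Delta_zH=\kappa(z)$ as distributions. Thus the Laplacian of $H$ in $\R^4$ is smooth, and so is $H$.

\subsection{Collars in hyperbolic surfaces}

We use the collar theorem in the form of \cite[Theorems 4.1.1 and 4.1.6]{Buser}. A closed hyperbolic surface of genus $g$ has at most $3g-3$ simple closed geodesics of length $\ell\leq2\arcsinh1$. Each of them has a neighborhood, its collar, isometric to $[-\rho_0,\rho_0]\times\R/2\pi\Z$ with the metric
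$$d\rho^2+m(\rho)^2d\theta^2,\qquad m(\rho)=\frac{\ell}{2\pi}\cosh\rho,\qquad \sinh\rho_0\,\sinh\frac\ell2=1 .$$
Outside these collars the injectivity radius exceeds $\arcsinh1$. At a point $p$ of a collar, at distance $d=\rho_0-|\rho|$ from its boundary,
\begin{equation}\label{inj}
\sinh\inj(p)=\cosh\frac\ell2\,\cosh d-\sinh d\ \geq\ e^{-d}.
\end{equation}
Since $\cosh\rho_0=\coth\frac\ell2$, we also have
\begin{equation}\label{m}
m\leq\frac{\ell}{2\pi}\coth\frac\ell2\leq\frac1\pi\cosh\frac\ell2\leq\frac{\sqrt2}\pi<\frac12 .
\end{equation}

\section{Proof of theorem \ref{t1}}

An example shows why one should differentiate before estimating. On the flat torus $\R/l\Z\times\R/2\pi\Z$, the mean of $G(\cdot,0)$ over the circle at height $t\in[-\frac l2,\frac l2]$ is $\frac{t^2}{4\pi l}-\frac{|t|}{4\pi}$, up to a constant. Its oscillation tends to infinity with $l$, while its derivative never exceeds $\frac1{4\pi}$ in absolute value.

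In the first three steps $h$ is an arbitrary smooth metric. We identify the domain of a conformal chart with its image in $\C$, and $\D$ denotes the unit disc.

\bigskip
\noindent{\bf Step 1: Harmonic functions with one dipole.}

\begin{lem}\label{l1}
Let $\zeta$ be a conformal chart of $\Sigma$ whose image contains $\overline\D$. Set $s=\Re(1/\zeta)$ on $\D$ and $s=0$ on $\Sigma\setminus\D$. If $v$ is harmonic on $\Sigma\setminus\{0\}$ and $v-s$ extends harmonically across $0$, then there is a constant $c$ such that
$$|v-s-c|\leq9\quad\text{on }\Sigma .$$
\end{lem}

\noindent{\it Proof of lemma \ref{l1}:}
The function $f=v-\Re(1/\zeta)$ is harmonic near $\overline\D$. Subtracting $c=f(0)$ from $v$, we may assume that $f(0)=0$. Let
$$M=\max_{\overline\D}|f|=\max_{\partial\D}|f| .$$
Harnack's inequality for the nonnegative harmonic functions $M\pm f$ gives $M\pm f\geq M/3$ on the circle $|\zeta|=\frac12$. Hence on this circle $|f|\leq\frac23M$ and
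$$|v|\leq2+\tfrac23M .$$
This circle is the whole boundary of the compact surface $\Sigma\setminus\{|\zeta|<\frac12\}$, on which $v$ is harmonic. By the maximum principle, the last inequality holds throughout that surface, and in particular on $\partial\D$. Therefore $M\leq1+2+\frac23M$, that is, $M\leq9$. So $|v-s|=|f|\leq9$ in $\D$, and $|v-s|=|v|\leq8$ outside $\D$.\hfill$\square$

\bigskip
\noindent{\bf Step 2: A pointwise estimate.}

\begin{prop}\label{p1}
Let $\Omega$ be any conformal chart of $(\Sigma,h)$. For $z\in\Omega$, set $k_q(z)=1/|z-q|$ if $q\in\Omega$, and $k_q(z)=0$ if $q\in\Sigma\setminus\Omega$. If the closed euclidean disc $\overline B(z,R)$ is contained in $\Omega$, then for every $y\in\Sigma\setminus\{z\}$,
\begin{equation}\label{pt}
2\pi\,|\nabla_zG(z,y)|\leq k_y(z)+\int_\Sigma k_q(z)\,d\mu(q)+\frac{18}R .
\end{equation}
\end{prop}

\noindent{\it Proof of proposition \ref{p1}:}
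All the terms of (\ref{pt}) scale in the same way when the chart is composed with a similarity. So we may assume that $z=0$, that $R=1$, and that $\nabla_zG(0,y)$ is parallel to the real axis. Writing $z=z_1+iz_2$, we set
$$v(q)=2\pi\,\frac{\partial G}{\partial z_1}(0,q),\qquad q\in\Sigma\setminus\{0\},$$
so that the left hand side of (\ref{pt}) is $|v(y)|$.

Off the diagonal, the Laplacian of $G(z,q)$ in $q$ is a constant independent of $z$. Hence $v$ is harmonic on $\Sigma\setminus\{0\}$. In the chart, (\ref{reg}) gives
$$v(\zeta)=\Re\frac1\zeta+2\pi\,\frac{\partial H}{\partial z_1}(0,\zeta),$$
and the last term is harmonic because $\Delta_\zeta H$ does not depend on $z$. Lemma \ref{l1} therefore gives $|v-s-c|\leq9$.

Next, differentiating the second identity of (\ref{green}) gives $\int_\Sigma v\,d\mu=0$. This is legitimate by (\ref{reg}), since the logarithmic potential of a bounded density can be differentiated once under the integral sign \cite[Lemma 4.1]{GT}. Integrating $v-s-c$ against $\mu$, we get $|c|\leq9+\int_\Sigma|s|\,d\mu$, and so
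$$|v(y)|\leq|s(y)|+\int_\Sigma|s|\,d\mu+18 .$$
Since $|s(q)|\leq k_q(0)$, this proves (\ref{pt}).\hfill$\square$

\bigskip
\noindent{\bf Step 3: The estimate on discs and annuli.}

\medskip
Suppose that the chart $\Omega$ is a disc $\{|z|<b\}$ or an annulus $\{a<|z|<b\}$. We define its \emph{core} to be, respectively,
$$V=\{|z|<b/2\}\qquad\text{or}\qquad V=\{2a<|z|<b/2\}.$$
For $z\in V\setminus\{0\}$ we can take $R=|z|/2$ in (\ref{pt}), and the last term becomes $36/|z|$. By (\ref{lor}), the function $1/|z|$ and all the functions $k_q$ have norm at most $2\sqrt\pi$. As $\mu$ is a probability measure, we get for every $y\in\Sigma$
\begin{equation}\label{core}
\|\nabla G(\cdot,y)\|_{L^{2,\infty}(V)}\leq\frac{(1+1+36)\,2\sqrt\pi}{2\pi}=\frac{38}{\sqrt\pi}.
\end{equation}
Since $38^2/\pi<460$, the estimate (\ref{main}) holds on every core.

\bigskip
\noindent{\bf Step 4: Covering the surface by cores.}

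\medskip
Now let $h$ have constant curvature. It remains to cover $\Sigma$ by at most $N$ cores; repeating a chart then gives exactly $N$.

\medskip
\noindent{\bf The sphere case.}
Take the two stereographic projections, each restricted to $\{|z|<4\}$. Their cores cover the sphere.

\medskip
\noindent{\bf The torus case.}
Up to scaling, $\Sigma=\C/(\Z+\tau\Z)$ with $\Im\tau\geq\sqrt3/2$. The map $\xi\mapsto z=e^{-2\pi i\xi}$ identifies $\Sigma$ with the quotient of $\C\setminus\{0\}$ by multiplication by a number of modulus $L=e^{2\pi\Im\tau}>16$. Every annulus $\{a<|z|<aL\}$ is thus a chart. Its core misses only the points where $\ln|z|$ is within $\ln2$ of $\ln a$, modulo $\ln L$. Since $\frac12\ln L>2\ln2$, the two cores given by $a=1$ and $a=\sqrt L$ cover $\Sigma$.

\medskip
\noindent{\bf The case of genus $\geq2$.}
On the interior of each collar, the coordinate
$$z=\exp\Big(\int_0^\rho\frac{dr}{m(r)}+i\theta\Big)$$
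is a conformal chart onto a round annulus. We take the cores of these annuli, at most $3g-3$ in number, and call $K$ the part of $\Sigma$ which they leave uncovered. Since $d\rho=m\,d\ln|z|$, (\ref{m}) shows that a point of $K$ lying in a collar is at distance at most $\frac12\ln2$ from the boundary of that collar. At such a point (\ref{inj}) gives $\sinh\inj\geq1/\sqrt2>\sinh\frac12$. Hence $\inj>\frac12$ on all of $K$.

For $p\in K$, the ball $B_h(p,\frac12)$ is therefore isometric to the disc $\{|z|<\tanh\frac14\}$ of the Poincar\'e model. The core of this disc has hyperbolic radius at least $\tanh\frac14>\frac15$. Choose a maximal family of points of $K$ with mutual distances at least $\frac15$. The corresponding cores cover $K$. The balls of radius $\frac1{10}$ around these points are disjoint, and each has area at least $\pi/100$. Since $\Sigma$ has area $4\pi(g-1)$, there are at most $400(g-1)$ of them. We have used at most $403(g-1)$ cores in all, and theorem \ref{t1} is proved.\hfill$\blacksquare$

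\section{Control of the conformal factor}

The compactness theorems of \cite{LR} use the Green function through a bound on the conformal factor. We check that the atlas above provides this bound.

\begin{thm}\label{t2}
Let $h$ and $(U_i,\psi_i)$ be as in step 4, and let $K_h$ be the curvature of $h$. Let $\tilde h=e^{2u}h$, where $u\in L^\infty(\Sigma)$ satisfies the Liouville equation
$$-\Delta_hu=\tilde Ke^{2u}-K_h$$
in the sense of distributions, with $T=\int_\Sigma|\tilde K|\,dv_{\tilde h}<\infty$. If we write $\tilde h=e^{2\lambda_i}|dz|^2$ on $V_i$, then
$$\|\nabla\lambda_i\|_{L^{2,\infty}(V_i)}\leq43\,T+8 .$$
\end{thm}

\noindent{\it Proof of theorem \ref{t2}:}
Let $F=\tilde Ke^{2u}-K_h$. Since $F$ has integral zero and $K_h$ is constant, $\int_\Sigma|F|\,dv_h\leq2T$. Up to a constant, $u=\int_\Sigma G(\cdot,y)F(y)\,dv_h(y)$, so (\ref{core}) gives
$$\|\nabla u\|_{L^{2,\infty}(V_i)}\leq\frac{76}{\sqrt\pi}\,T\leq43\,T .$$
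Now $\lambda_i=u+\sigma_i$, where $h=e^{2\sigma_i}|dz|^2$. On the sphere, the torus, a collar and a hyperbolic disc, $e^{\sigma_i}$ is respectively
$$\frac2{1+|z|^2},\qquad\frac{\rm const}{|z|},\qquad\frac{m(\rho)}{|z|},\qquad\frac2{1-|z|^2}\quad\text{with }|z|<\tfrac18 .$$
In each case $|\nabla\sigma_i|\leq2/|z|$. For the collar this follows from $|d\ln m/d\ln|z||=|m'|\leq m<\frac12$. By (\ref{lor}), the norm of $\nabla\sigma_i$ is at most $4\sqrt\pi<8$.\hfill$\blacksquare$

\medskip
If $\tilde h$ is induced by an immersion into a euclidean space, with second fundamental form $\vec{\mathbb I}$, the Gauss equation gives $T\leq\frac12\int_\Sigma|\vec{\mathbb I}|^2\,dv_{\tilde h}$. The gradient of the conformal factor is then bounded in $L^{2,\infty}$ in terms of the $L^2$-norm of $\vec{\mathbb I}$ alone.

\end{document}
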